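\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Speed Limit and Optimal Design of a Heat Engine Coupled with an Arbitrary Decreasing Temperature Across the Reaction Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest velocity of an overdamped Brownian heat engine over all potentials and all temperature profiles that decrease between $T_h$ and $T_c$ across a period. Let $Q$ be the energy climbed per period, $W$ the work delivered, and $A=(Q-W)/T_c-Q/T_h$. For period $L$ and friction $\gamma$, the supremum of the velocity is $(T_h/\gamma L)\Phi(A)$. Here $\Phi(A)=2\tanh(A/2)$ until $\Phi$ reaches $2\sqrt{1-T_c/T_h}$, after which $\Phi$ continues along its tangent. An explicit single-barrier engine approaches this value. It lies below the entropic bound on the current by a factor that tends to $T_h/T_c$ for high barriers. The result gives the exact power--efficiency frontier and the efficiency at maximum power for every barrier height, and it extends to several hot zones and to parallel networks. We also find the best potential for the exponential temperature profile and the best profile for any given potential. For a sawtooth potential, the two-temperature step is strictly faster than every other profile, including the exponential one.
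\end{abstract}
\maketitle

\section{Introduction}

Equilibrium thermodynamics fixes the largest efficiency of a heat engine but says nothing about its speed. Speed depends on kinetics, and exact limits on it are scarce. A basic model in which to seek them is a Brownian particle in a periodic potential and a periodic temperature field \cite{but,vk,lan}. Such a particle drifts against a load without any time-dependent driving.

Most studies of this engine prescribe both the potential and the temperature. Asfaw and Bekele solved the sawtooth potential with a piecewise constant temperature \cite{ab}. Taye solved a three-state ratchet with an exponentially decreasing temperature \cite{t1} and then its continuous counterpart \cite{t2}. Both papers report that the exponential arrangement is faster but less efficient than a piecewise constant one.

Three further results come closest to the present work. Berger, Schmiedl, and Seifert optimized the potential for a given temperature by variational calculus, without restricting the barrier \cite{bss}. They found that a thin peak at a temperature step speeds up the particle, and that the optimal current then diverges. Taye recently optimized the temperature for a triangular potential \cite{t3}. He obtained the global maximum of the quasistatic efficiency and necessary conditions for a maximum of the current, but not the maximizer itself. Finally, entropy production bounds the current \cite{ds} and leads to power--efficiency inequalities \cite{sst,ds}. These general bounds do not use the shape of the thermal arrangement.

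In this study we optimize the potential and the temperature together. For every barrier height, load, and pair of bath temperatures, we obtain the supremum of the velocity over all decreasing profiles and all potentials. The exponential, linear, quadratic, and piecewise constant arrangements all belong to this class. The optimal engine uses the thin peak of Ref.~\cite{bss}. The upper bound, the rest of the design, and the proof that the two agree are, to our knowledge, new.

We also solve two problems in which one ingredient is fixed: the best potential for the exponential profile, and the best profile for an arbitrary potential. The second settles the finite-current problem of Ref.~\cite{t3}. It also shows that the reported speed advantage of the exponential profile disappears when the competing step is placed at the top of the sawtooth.

Section II introduces the model. Section III presents the speed limit, and Section IV its consequences for power and efficiency. Section V treats the exponential and piecewise constant arrangements, and Section VI treats networks. Section VII concludes. The proofs are given in Appendices A1--A4.

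\section{Steady State for an Arbitrary Thermal Arrangement}

We consider an overdamped particle with friction $\gamma$ in the potential $U(x)=U_s(x)+fx$. Here $U_s$ has period $L$ and bounded slope, and $f\ge0$ is the load. The temperature is any measurable $L$-periodic function with $T_c\le T(x)\le T_h$. We set $k_B=1$, $\tau=T_h/T_c>1$, and $\eta_C=1-1/\tau$. As in Refs.~\cite{t2,t3,bss}, the steady density $p$, normalized over one period, carries the constant current
\begin{equation}
J=-\frac1\gamma\left[U'p+(Tp)'\right],
\label{eq:current}
\end{equation}
and $Tp$ is continuous across temperature jumps. The velocity is $v=LJ$ and the power is $P=fv$.

Write $U'_\pm=\max(\pm U',0)$. The input energy, the work per period, and the efficiency are
\begin{equation}
Q=\int_0^LU'_+\,dx,\qquad W=fL,\qquad \eta=\frac WQ .
\end{equation}
The total descent per period is $Q-W$. For a single barrier, $Q$ is the barrier height of the tilted potential, which is the input energy used in Refs.~\cite{t1,t2,t3}. As in those papers, heat carried by kinetic energy is omitted, and heat released during the descent is not credited against $Q$.

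The entropy produced per period traversed is $\Sigma=-\int_0^LU'\,dx/T$. It is largest when all ascents are hot and all descents are cold, so that
\begin{equation}
\Sigma\le A\equiv\frac{Q-W}{T_c}-\frac{Q}{T_h}=\frac{Q(\eta_C-\eta)}{T_c}.
\label{eq:A}
\end{equation}
The velocity has the sign of $\Sigma$ (Appendix A1). We therefore assume $A>0$ throughout. When $\Sigma>0$, the equation
\begin{equation}
Tw'=1+wU'
\label{eq:w}
\end{equation}
has a unique periodic solution. This solution is positive, and
\begin{equation}
v=\frac{L}{\gamma\int_0^Lw\,dx}.
\label{eq:v}
\end{equation}
This is the familiar first-passage representation of the drift \cite{rei}: $\gamma w\,dx$ is the mean time needed to advance from $x$ to $x+dx$.

\section{Largest Velocity over All Potentials and Decreasing Temperatures}

Let ${\rm Var}\,T$ denote the total variation of $T$ around one period, jumps included. We say that a profile has at most $n$ hot zones if
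\begin{equation}
{\rm Var}\,T\le2n(T_h-T_c),\qquad n=1,2,\dots
\label{eq:var}
\end{equation}
Every profile that decreases on $0\le x<L$ satisfies this with $n=1$. So does every profile with one maximum and one minimum per period. Define
\begin{equation}
A_c=2\,{\rm artanh}\sqrt{\eta_C},\qquad
\Phi(A)=\begin{cases}
2\tanh(A/2),& A\le A_c,\\
2\sqrt{\eta_C}+(A-A_c)/\tau,& A\ge A_c .
\end{cases}
\label{eq:Phi}
\end{equation}
The function $\Phi$ is increasing, concave, and continuously differentiable.

{\it Main result. \textemdash} Fix $Q$ and $W$ with $A>0$. For every potential with these values and every profile obeying Eq.~\eqref{eq:var},
\begin{equation}
v\le v_{\max}=\frac{nT_h}{\gamma L}\,\Phi\!\left(\frac An\right).
\label{eq:main}
\end{equation}
The value $v_{\max}$ is the supremum. For $n=1$ it is approached with a decreasing profile and a single barrier. The proof is given in Appendix A2.

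{\it The optimal engine. \textemdash} For $n=1$, put $s=\frac12\min(A,A_c)$ and $\ell=L\tanh s/\Phi(A)\le L/2$. From left to right, the tilted potential consists of
\begin{enumerate}
\item a hot plateau of length $\ell$;
\item a hot descent of length $L-2\ell$ with slope $-\gamma v_{\max}$;
\item a second hot plateau of length $\ell$;
\item a thin hot ascent of height $Q$;
\item a thin cold descent of depth $D=Q/\tau+2sT_c$.
\end{enumerate}
The velocity tends to $v_{\max}$ as the last two pieces become thin. For $A\le A_c$ the second piece is absent, so all heat is absorbed at $T_h$ and released at $T_c$. For $n>1$, the design for $(L/n,Q/n,W/n)$ is repeated $n$ times.

Several limiting cases clarify Eq.~\eqref{eq:main}. The entropic bound of Ref.~\cite{ds} gives $v^2\le(T_h/\gamma)J\Sigma$ for this model, and hence
\begin{equation}
v\le \frac{T_hA}{\gamma L}.
\label{eq:linear}
\end{equation}
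This is the limit $n\to\infty$ of Eq.~\eqref{eq:main}. For finite $n$ our bound is strictly smaller at every $A>0$. The two agree to first order near stall, and their ratio tends to $T_c/T_h$ as $A\to\infty$.

For $n=1$ and $A\ge A_c$, the speed limit reads
\begin{equation}
v_{\max}=\frac{\eta_CQ-W+bT_c}{\gamma L},\qquad b=\sinh A_c-A_c,
\label{eq:high}
\end{equation}
where $\sinh A_c=2\tau\sqrt{\eta_C}$. The divergence found in Ref.~\cite{bss} can therefore be at most linear in the barrier height, and this rate is reached. The finite optimal barrier of Ref.~\cite{t3} is a feature of the triangular shape. As $T_c\to0$, Eq.~\eqref{eq:high} tends to $(Q-W+2T_h)/\gamma L$, whereas Eq.~\eqref{eq:linear} diverges.

The result also holds for a bounded friction $\gamma(T)$ that is smallest at $T_h$, as in ordinary liquids. The denominator of Eq.~\eqref{eq:v} then becomes $\int\gamma w\,dx$, with $w$ unchanged. Thus Eq.~\eqref{eq:main} holds with $\gamma=\gamma(T_h)$. It remains sharp because the cold layer of the optimal engine is thin.

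\section{Power and Efficiency}

We take $n=1$ in this section. Multiplying Eq.~\eqref{eq:main} by the load gives the exact frontier at fixed $Q$,
\begin{equation}
\sup P=\frac{T_h}{\gamma L^2}\,\eta Q\,
\Phi\!\left(\frac{Q(\eta_C-\eta)}{T_c}\right),\qquad 0\le\eta<\eta_C .
\label{eq:front}
\end{equation}
The optimal engine approaches every point of this curve.

Let us now optimize the load. With $A_0=\eta_CQ/T_c$ we have $W=T_c(A_0-A)$, so the frontier is proportional to $(A_0-A)\Phi(A)$. Its stationary points satisfy
\begin{equation}
A_0=A+\frac{\Phi(A)}{\Phi'(A)},\qquad
\frac{\Phi}{\Phi'}=\begin{cases}\sinh A,&A\le A_c,\\ A+b,&A\ge A_c.\end{cases}
\end{equation}
The right side of the first equation increases strictly from $0$ to $\infty$, so the maximum is unique. For $A_0\le A_c+\sinh A_c$, let $A$ solve $A+\sinh A=A_0$. The maximum power and its efficiency are then
\begin{equation}
P^*=\frac{4T_hT_c}{\gamma L^2}\sinh^2\frac A2,\qquad
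\eta^*=\frac{\eta_C\sinh A}{A+\sinh A}.
\end{equation}
For higher barriers,
\begin{equation}
P^*=\frac{(\eta_CQ+bT_c)^2}{4\gamma L^2},\qquad
\eta^*=\frac{\eta_C}{2}+\frac{bT_c}{2Q}.
\end{equation}

The efficiency $\eta^*$ increases with $Q$ in the first regime and decreases in the second. It tends to $\eta_C/2$ at both ends. Its range is therefore exactly
\begin{equation}
\frac{\eta_C}{2}<\eta^*\le\frac{\eta_C}{1+A_c/\sinh A_c}
=\frac{\eta_C}{2}+\frac{\eta_C^2}{6}+O(\eta_C^3).
\label{eq:emp}
\end{equation}
The upper value exceeds the Curzon--Ahlborn efficiency $1-\tau^{-1/2}$ \cite{ca} for every $\tau>1$. Indeed, with $s_c=A_c/2$ we have $\cosh s_c=\sqrt\tau$. The Curzon--Ahlborn value is then $\eta_C/(1+1/\cosh s_c)$, while $A_c/\sinh A_c=s_c/(\sinh s_c\cosh s_c)<1/\cosh s_c$.

\section{Exponential and Piecewise Constant Thermal Arrangements}

\subsection{Best potential for the exponential profile}

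Consider $T(x)=T_he^{-\alpha x/L}$ on $0\le x<L$, with $\alpha=\ln\tau$. In Appendix A3 we find the supremum $v_{\exp}$ of the velocity over all potentials with given $Q$ and $W$. The solution is parametric and covers every $A>0$. The optimal potential has a plateau, followed at large $A$ by a smooth descent, and a thin well where the temperature resets. When
\begin{equation}
e^A-1\le\alpha\left(1+\frac{1-e^{-A}}{\eta_C}\right),
\label{eq:cond}
\end{equation}
the plateau fills the period and
\begin{equation}
v_{\exp}=\frac{T_h}{\gamma L}\left[\frac{B}{e^A-1}+\frac{B-1}{\alpha}\right]^{-1},
\qquad B=\frac{\tau-1}{\ln\tau}.
\label{eq:vexp}
\end{equation}
With a suitable potential, the exponential profile thus runs at any efficiency below $\eta_C$. With the symmetric sawtooth it stalls at $1-\tau^{-1/2}$ \cite{t2}. Near stall, however, even its best potential reaches only the fraction
\begin{equation}
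\lim_{A\to0}\frac{v_{\exp}}{v_{\max}}=\frac{\ln\tau}{\tau-1}
\end{equation}
of the $n=1$ speed limit.

\subsection{Best profile for a given potential}

We now fix $U$, keep the friction constant, and allow any profile between $T_c$ and $T_h$. In Appendix A4 we show that the scalar equation
\begin{equation}
w_*'=\min\left\{\frac{1+w_*U'}{T_h},\,\frac{1+w_*U'}{T_c}\right\}
\label{eq:bell}
\end{equation}
has a positive periodic solution. Let $T_*=T_h$ where $1+w_*U'\ge0$ and $T_*=T_c$ elsewhere, and let $v_*$ be the velocity for this profile. Any profile $T$, with steady density $p$ and velocity $v$, satisfies the exact identity
\begin{equation}
\frac{v}{v_*}=1-\int_0^Lp\,\left|1-\frac{T}{T_*}\right|\,\left|1+w_*U'\right|dx .
\label{eq:loss}
\end{equation}
Hence $T_*$ is a global maximizer of both velocity and power. Equation~\eqref{eq:bell} is a Bellman equation, and the argument is of the standard verification type \cite{fr}. Two-valued temperature controls arise for the same reason in Langevin optimization algorithms \cite{gxz}.

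{\it Sawtooth potentials. \textemdash} Suppose that $U$ has one linear ascent and one linear descent, of any lengths. Then $T_*$ is hot on the ascent and cold on the descent, and every profile that differs from it on a set of positive length is strictly slower (Appendix A4). At a given load all profiles have the same $\eta$, and this step also sustains the largest load. There is thus no trade-off between speed and efficiency in the choice of profile. This corrects the ordering of currents reported in Ref.~\cite{t2}. It also shows that, for the triangular potential of Ref.~\cite{t3}, the current and the quasistatic efficiency have the same maximizer.

{\it Smooth potentials. \textemdash} If $U'$ is continuous, the set where $-1/\max w_*<U'<0$ has positive length, and $1+w_*U'>0$ on it. The optimal hot region then includes part of the descent, and cooling the whole descent is strictly suboptimal. In this case the two optima do differ, as Ref.~\cite{t3} anticipated.

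{\it The three-state ratchet. \textemdash} The velocity formula of Ref.~\cite{t1} can be written as
\begin{equation}
v=\frac{3(r_1r_2-r_3)}{2(2+r_2)(1+r_1+r_3)},
\end{equation}
with $r_1=e^{-(E+f)/T_h}$, $r_2=e^{-(E+f)/T_2}$, and $r_3=e^{-(2E-f)/T_c}$. Here $E$ is the height of each ascending step and $T_2$ is the temperature of the second one. Since
\begin{equation}
\frac{\partial}{\partial r_2}\,\frac{r_1r_2-r_3}{2+r_2}=\frac{2r_1+r_3}{(2+r_2)^2}>0,
\end{equation}
the velocity increases with $T_2$. Reference~\cite{t1} correctly finds that its exponential choice $T_2=T_h\tau^{-1/3}$ beats its piecewise choice $T_2=T_c$. The step with $T_2=T_h$ is faster than both, and it stalls at the Carnot efficiency.

\section{Brownian Particle in a Network of $M$ Different Ratchet Potentials}

Reference~\cite{t1} also considers identical ratchets that share their endpoints. We allow each of the $M$ branches to have its own potential and temperature, with common $L$ and $f$. The endpoints are identified with a single node, at which $Tp$ is continuous and the current is conserved.

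In the steady state, each branch carries a constant current, and $Tp$ takes the same value at its two ends. The density on branch $j$ is therefore a multiple $\pi_j$ of the steady density $p_j$ of the isolated ring. Continuity at the node gives $\pi_j\propto1/(T_jp_j)(0)$, and normalization gives $\sum_j\pi_j=1$. Adding the branch currents, we find
\begin{equation}
v=\sum_{j=1}^M\pi_jv_j ,
\end{equation}
where $v_j$ is the velocity of ring $j$. Identical branches give a velocity independent of $M$. More generally, suppose that every branch obeys Eq.~\eqref{eq:var} and has ascent at most $Q$. Since $\Phi$ is increasing, the network obeys Eq.~\eqref{eq:main} for every $M$.

\section{Summary and Conclusion}

We have obtained the exact speed limit of an overdamped Brownian heat engine over all potentials and all decreasing temperature profiles. It depends on the barrier and the load only through $A$, and an explicit engine approaches it. It determines the power--efficiency frontier and the full range of the efficiency at maximum power. We have also found the best potential for the exponential profile and the best profile for any potential.

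These results concern the overdamped model of Eq.~\eqref{eq:current}. The upper bound holds there for layers of any width, but approaching it requires thin layers. In an experiment, inertia and thermal conduction limit how thin they can be, and kinetic energy adds a heat leak that lowers the efficiency \cite{da,hs}. We have not solved the joint optimization with a bounded temperature gradient or a finite mass.

\section*{Appendix A1}

In all appendices we use units with $\gamma=L=T_h=1$. Then $\beta=1/T$ lies in $[1,\tau]$, $v=J$, and
\begin{equation}
A=\int_0^1(\tau U'_--U'_+)\,dx .
\label{eq:Aint}
\end{equation}
Differential relations hold almost everywhere, and integrals without limits run over one period.

{\it Steady state. \textemdash} Let $q=Tp$ and $\phi(x)=\int_0^x\beta U'\,dy$, so that $\phi(x+1)=\phi(x)-\Sigma$. Equation~\eqref{eq:current} reads $q'=-\beta U'q-J$. Its normalized periodic solution is
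\begin{equation}
q(x)=\frac1Z\int_x^{x+1}e^{\phi(y)-\phi(x)}dy,\qquad J=\frac{1-e^{-\Sigma}}{Z},
\end{equation}
with $Z>0$ fixed by $\int\beta q\,dx=1$. Thus $p>0$, and $J$ has the sign of $\Sigma$.

For $\Sigma>0$, the period map of Eq.~\eqref{eq:w} is affine with slope $e^{-\Sigma}<1$. The unique periodic solution is
\begin{equation}
w(x)=\frac{1}{1-e^{-\Sigma}}\int_{x-1}^x\beta(y)\,e^{\phi(x)-\phi(y)}dy>0 .
\label{eq:wint}
\end{equation}
The two differential equations give $(qw)'=p-Jw$. Integrating over a period proves Eq.~\eqref{eq:v}. Conversely, if Eq.~\eqref{eq:w} has a positive periodic solution, dividing by $Tw$ and integrating gives $\Sigma=\int\beta\,dx/w>0$.

{\it Thin layers. \textemdash} Compress a given bulk potential into an interval of length $1-2\delta$, and complete the period with two linear ramps of width $\delta$ and fixed heights. The values of $Q$ and $W$ do not depend on $\delta$. As $\delta\to0$, the function $\phi$ stays bounded and converges away from the ramps. A ramp of signed height $\Delta U$ and limiting temperature $T$ becomes a jump $\Delta U/T$ of $\phi$.

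If the limiting $\Sigma$ is positive, dominated convergence in Eq.~\eqref{eq:wint} shows that $\int w\,dx$ converges. The limiting $w$ is the unique periodic function that solves Eq.~\eqref{eq:w} in the bulk and is multiplied by $e^{\Delta U/T}$ across each ramp. As above, the existence of a positive such function guarantees $\Sigma>0$.

\section*{Appendix A2}

{\it Upper bound. \textemdash} If $\Sigma\le0$, then $v\le0$ and Eq.~\eqref{eq:main} holds. Assume $\Sigma>0$ and define
\begin{equation}
c=\tau U'_--U'_++\frac{w'}{w},\qquad
\vartheta=\frac{\tau T-1}{\tau-1}.
\end{equation}
Then $\int c\,dx=A$, and Eq.~\eqref{eq:var} gives ${\rm Var}\,\vartheta\le2n$.

For any $\kappa\in[1,\tau]$ we have
\begin{equation}
\tau U'_--U'_+\ge-\kappa U'=\frac\kappa w-\kappa T\,\frac{w'}{w},
\label{eq:kappa}
\end{equation}
where the equality is Eq.~\eqref{eq:w}. The choices $\kappa=\beta$ and $\kappa=\tau$ yield
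\begin{equation}
c\ge\frac\beta w\ge\frac1w,\qquad
c\ge\frac\tau w-(\tau-1)\,\vartheta\,\frac{w'}{w}.
\end{equation}
Let $a(u)$ be a continuous function with values in $[1,\tau]$ that equals $1$ outside a compact subset of $(0,\infty)$. At each $x$, we average the two inequalities with weight $(a(w)-1)/(\tau-1)$ on the second. This gives
\begin{equation}
c\ge\frac{a(w)}{w}-\vartheta\,\frac{d}{dx}\Psi(w),\qquad
\Psi(u)=\int_0^u\frac{a(z)-1}{z}\,dz .
\label{eq:cal}
\end{equation}
Since $0\le\Psi\le\Psi_\infty\equiv\Psi(\infty)$, integration by parts around the period gives
\begin{equation}
\int\vartheta\,\frac{d}{dx}\Psi(w)\,dx
=-\int\left[\Psi(w)-\tfrac12\Psi_\infty\right]d\vartheta
\le\tfrac12\Psi_\infty{\rm Var}\,\vartheta\le n\Psi_\infty .
\end{equation}
Integrating Eq.~\eqref{eq:cal}, we obtain
\begin{equation}
\int\frac{a(w)}{w}\,dx\le A+n\Psi_\infty .
\label{eq:master}
\end{equation}

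Now take $0<s\le A_c/2$, so that $\cosh^2s\le\tau$, and choose
\begin{equation}
a(u)=\max\{1,\;vu(2-vu)\cosh^2s\}.
\end{equation}
This function lies in $[1,\tau]$ and exceeds $1$ exactly when $|vu-1|<t\equiv\tanh s$. Using $v\int w\,dx=1$, we find
\begin{equation}
\int\frac{a(w)}{w}\,dx\ge v\cosh^2s\int(2-vw)\,dx=v\cosh^2s .
\end{equation}
Moreover,
\begin{equation}
\Psi_\infty=\int_{1-t}^{1+t}\left[(2-z)\cosh^2s-\frac1z\right]dz=\sinh2s-2s .
\end{equation}
Equation~\eqref{eq:master} becomes
\begin{equation}
v\le2n\tanh s+\frac{A-2ns}{\cosh^2s}.
\end{equation}
With $s=\frac12\min(A/n,A_c)$, the right side equals $n\Phi(A/n)$. This proves the inequality in Eq.~\eqref{eq:main}.

{\it Sharpness. \textemdash} Let $n=1$, $s=\frac12\min(A,A_c)$, and $t=\tanh s$. In both regimes,
\begin{equation}
\Phi=2t+\frac{A-2s}{\tau}.
\end{equation}
Take the engine of Section III, with $\ell=t/\Phi$. Its hot descent has depth $\Phi(1-2\ell)=(A-2s)/\tau$, and its cold descent has depth $D=(Q+2s)/\tau$. Their sum is $(A+Q)/\tau=Q-W$, as required. The temperature is $1$ except in the final layer, so it is a decreasing profile.

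In the thin-layer limit, consider
\begin{equation}
w(x)=\begin{cases}
(1-t)/\Phi+x,&0<x<\ell,\\
1/\Phi,&\ell<x<1-\ell,\\
1/\Phi+x-(1-\ell),&1-\ell<x<1.
\end{cases}
\end{equation}
This function is positive and continuous on $(0,1)$, and it solves Eq.~\eqref{eq:w} on each piece. It ends at $(1+t)/\Phi$. The two ramps multiply it by $e^{Q-\tau D}=e^{-2s}=(1-t)/(1+t)$, which restores its initial value. It is therefore the periodic solution. Since $\int w\,dx=1/\Phi$, Appendix A1 gives $v\to\Phi(A)$.

Repeating the design for $(1/n,Q/n,W/n)$ gives ${\rm Var}\,T=2n(T_h-T_c)$ and $v\to n\Phi(A/n)$. This completes the proof.

\section*{Appendix A3}

Here $T=e^{-\alpha x}$ on $[0,1)$.

{\it The candidate. \textemdash} For a parameter $w_0>0$, put
\begin{equation}
u(x)=w_0+\frac{e^{\alpha x}-1}{\alpha},\qquad G(x)=\frac{\tau T(x)}{u(x)} .
\end{equation}
With $\rho=\beta/(\alpha u)$, one finds $G''=\alpha^2(1+\rho+2\rho^2)G>0$. Define
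\begin{equation}
\lambda=\max_{0<x\le1}\frac{1/w_0-G(x)}{x}.
\end{equation}
The derivative of this quotient has the sign of $G-xG'-1/w_0$, which is positive at $x=0$ and strictly decreasing. The maximum is therefore attained at a unique point $\xi$, which depends continuously on $w_0$. Evaluating at $x=1$ shows that $\lambda>0$. The inequalities $G\ge1/u$ and $u'\le\tau$ show that $\lambda\le\tau/w_0^2$.

Define
\begin{equation}
\hat w(x)=\begin{cases}
u(x),&0\le x\le\xi,\\[4pt]
\dfrac{\alpha\tau T+\sqrt{(\alpha\tau T)^2+4\lambda\tau}}{2\lambda},&\xi<x\le1 .
\end{cases}
\end{equation}
If $\xi<1$, then $\lambda=-G'(\xi)=\alpha\tau T/u+\tau/u^2$ at $\xi$. Hence $\hat w$ is continuous. In that case it decreases on $(\xi,1)$ and satisfies $\hat w(1)>\sqrt{\tau/\lambda}\ge w_0$. If $\xi=1$, the inequality $\hat w(1)>w_0$ is immediate. Finally, set
\begin{equation}
\hat A=\ln\frac{\hat w(1)}{w_0}+\tau\int_\xi^1\frac{1-T\hat w'}{\hat w}\,dx,
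\qquad \hat v=\left(\int\hat w\,dx\right)^{-1}.
\label{eq:param}
\end{equation}
We show that $v_{\exp}=\hat v$ when $A=\hat A$, and that $\hat A$ takes every positive value.

{\it Upper bound. \textemdash} Let $m(x)=1/w_0-\lambda x$. Define $k=mu$ on $[0,\xi]$ and $k=\tau T$ on $[\xi,1]$. By the definition of $\lambda$, we have $m\le G$, with equality at $\xi$. Also $m\ge G/\tau$ on $[0,\xi]$, because this holds at both ends and $G$ is convex. Thus $k$ is Lipschitz, $k(0)=k(1)=1$, and $1\le k\beta\le\tau$. Direct substitution on the two intervals gives
\begin{equation}
\lambda\hat w^2+k'\hat w-k\beta=0 .
\label{eq:EL}
\end{equation}

Take any potential with $A=\hat A$ and $v>0$. Use $\kappa=k\beta$ in Eq.~\eqref{eq:kappa} and integrate by parts. The result is
\begin{equation}
A+\lambda\int w\,dx\ge\int\left(\lambda w+\frac{k\beta}{w}+k'\ln w\right)dx .
\end{equation}
The derivative of the integrand with respect to $w$ is $(\lambda w^2+k'w-k\beta)/w^2$. On $w>0$ it changes sign only at $\hat w$, from negative to positive. The right side is therefore at least its value at $\hat w$, namely
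\begin{equation}
\lambda\int\hat w\,dx+\big[k\ln\hat w\big]_0^1+\int k\,\frac{\beta-\hat w'}{\hat w}\,dx
=\lambda\int\hat w\,dx+\hat A .
\end{equation}
Hence $v\le\hat v$.

{\it Sharpness. \textemdash} Take the bulk slope $U'=(T\hat w'-1)/\hat w$, which vanishes on $(0,\xi)$ and is negative on $(\xi,1)$. Add a thin ascent $Q$ just after $x=0$ and a thin descent $D$ just before $x=1$, where
\begin{equation}
\tau D=Q+\ln\frac{\hat w(1)}{w_0}>0 .
\end{equation}
By Eq.~\eqref{eq:param}, the total descent is $(Q+A)/\tau=Q-W$. The ramps multiply $\hat w(1)$ by $e^{Q-\tau D}$ and return it to $w_0$. Thus $\hat w$ is the limiting periodic solution, and $v\to\hat v$.

{\it Range of the parameter. \textemdash} We have $\xi=1$ exactly when $1/w_0-1/u(1)\le-G'(1)$. In that case $w_0=B/(e^{\hat A}-1)$, the condition becomes Eq.~\eqref{eq:cond}, and $\hat v$ becomes Eq.~\eqref{eq:vexp}. This applies for large $w_0$, so $\hat A\to0$ as $w_0\to\infty$.

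As $w_0\to0$, the condition fails, $\lambda\to\infty$, and $\max\hat w=\hat w(\xi)\to0$. Since $\hat w'=\beta$ before $\xi$ and $\hat w'<0$ after it, Eq.~\eqref{eq:param} gives $\hat A\ge\int\beta\,dx/\hat w\to\infty$. By continuity, $\hat A$ takes every positive value.

\section*{Appendix A4}

{\it Existence. \textemdash} The right side of Eq.~\eqref{eq:bell} is measurable in $x$ and uniformly Lipschitz in $w_*$. Its period map is therefore well defined and continuous. Each solution also solves Eq.~\eqref{eq:w} for the profile that it selects, so the map sends $0$ to a positive number.

Let $\beta_0=1$ where $U'\ge0$ and $\beta_0=\tau$ elsewhere. Every solution obeys $w_*'\le\beta_0(1+w_*U')$, and $\int\beta_0U'\,dx=-A$. Hence $w_*(1)\le e^{-A}w_*(0)+C$ for a constant $C$. Since $A>0$, the map has a positive fixed point. This gives a positive periodic $w_*$, which solves Eq.~\eqref{eq:w} with $T=T_*$. By Appendix A1, $v_*=1/\int w_*\,dx$.

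{\it The identity. \textemdash} Let $q=Tp$ belong to any profile, and put $\beta_*=1/T_*$. From $q'=-\beta U'q-v$ and $w_*'=\beta_*(1+w_*U')$ we obtain
\begin{equation}
(qw_*)'=p-vw_*-q(\beta-\beta_*)(1+w_*U').
\end{equation}
Here $q(\beta-\beta_*)=p(1-T/T_*)$. By the definition of $T_*$, its product with $1+w_*U'$ is nonnegative. Integration over one period proves Eq.~\eqref{eq:loss}.

{\it The sawtooth. \textemdash} On the ascent, $1+w_*U'>0$, so $T_*=T_h$ and $w_*$ increases. On the descent, $U'=-F$ with a constant $F>0$. There $z=1-Fw_*$ obeys $z'=-F\beta_*z$, so $z$ either keeps a strict sign or vanishes identically. Periodicity requires $w_*'=\beta_*z$ to be negative somewhere on the descent. Hence $z<0$ throughout it, and $T_*=T_c$ there. The factor $|1+w_*U'|$ in Eq.~\eqref{eq:loss} is positive almost everywhere, so the maximizer is unique.

\section*{Data Availability Statement}
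All results are analytical. No numerical or experimental data were produced.

\end{document}
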